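\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\def\bR{{\mathbb{R}}}
\def\bP{{\mathbb{P}}}
\def\bE{{\mathbb{E}}}
\def\fR{{\mathfrak{R}}}
\def\fm{{\mathfrak{m}}}
\def\tp{{\mathtt{p}}}
\def\ts{{\mathtt{s}}}
\def\re{{\mathrm{e}}}
\def\bo{{\mathbf{0}}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Global heat kernel estimates for distorted Brownian motions on space with varying dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Global heat kernel estimates with varying dimension}
\institute{}
\maketitle

\begin{abstract}
Li and Lou constructed distorted Brownian motions on $\bR^3$ with a weighted half line attached at the origin. They estimated the heat kernel for short times, when the logarithmic derivative of the weight satisfies a Kato condition. This paper has two aims. The first is a two-sided estimate for all times and for every weight for which the process is defined. It is explicit in integrals of the weight, its constants are universal, and it holds equally for every conservative diffusion on the line with atomless speed measure. The second is to settle the short-time estimate: we characterize the weights for which it holds, and under the Kato condition we obtain the exact Gaussian exponent.
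\end{abstract}

\section{Introduction}

A \emph{distorted Brownian motion} is a diffusion on $\bR^d$ whose energy form is the Dirichlet integral with respect to a weighted measure \cite{AHS}. On $\bR^3$, the weight $\re^{-2\gamma|x|}/(4\pi^2|x|^2)$ attracts the process so strongly that it hits the origin; see \cite{FL}. It can therefore be joined at one point to a diffusion on a half line. Ordinary Brownian motion does not allow this, and the model with varying dimension of Chen and Lou \cite{CL} requires a disc to be collapsed to a point.

Li and Lou \cite{LL} carried out this construction. Their \emph{distorted Brownian motion with varying dimension} (dBMVD) is determined by $\gamma\in\bR$, a constant $\tp>0$ and a weight $\rho$ on the half line. The weight need only be locally integrable together with $1/\rho$, and rule out explosion. The main theorem of \cite{LL} gives joint continuity of the heat kernel and Gaussian bounds for $t\le T$, with unspecified constants in the exponents. It assumes in addition that $\rho$ is positive and absolutely continuous, and that $|\rho'/\rho|^2$ is in the Kato class.

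Results for all times are known in more rigid settings. Lou \cite{Lou21} computed the kernel when $\gamma>0$ and the two components have the same radial weight. For Brownian motion with varying dimension there are the estimates of \cite{CL} and Ooi \cite{Ooi}. They are related to those on manifolds with ends \cite{GSC} and on glued graphs \cite{DSC}, which rest on a parabolic Harnack inequality on each piece. That inequality forces volume doubling \cite{St}, so it is unavailable for a general $\rho$. Irregular speed measures have been treated in particular models, such as the random one in \cite{CHK}. We know of no two-sided estimate that covers all one-dimensional diffusions.

Our main result, Theorem~\ref{main}, removes both the restriction on time and the extra assumptions on $\rho$. Apart from an explicit term for paths that avoid the origin, the kernel is bounded above and below by expressions
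\[
\frac{\Gamma(t,a,b)\,\Theta(t,a,b)}{\sqrt{V(t,a)V(t,b)}},
\]
where $a,b$ are radial coordinates. Here $V$ is a volume, $\Gamma$ replaces the Gaussian factor, and $\Theta$ carries the additional decay at large times. All three are given by integrals of the weight and its reciprocal. The two bounds differ only in the values of parameters, and in $\Gamma$ this difference is an arbitrarily small dilation of time. The constants do not depend on $\rho$, $\gamma$ or $\tp$. Theorem~\ref{short} then shows that the bounds of \cite{LL} hold if and only if $\rho(r)/\rho(r')$ is bounded for $|r-r'|\le1$. Under the hypotheses of \cite{LL}, it replaces them by a comparison with the exact factor $\re^{-|a-b|^2/(2t)}$. Estimates of this exact type were studied for Schr\"odinger operators in \cite{BDS}.

The passage to the signed radial process is taken from \cite{CL,LL}. We also use three classical ideas. The estimate of the Green function on the diagonal belongs to the theory of strings \cite{KK,KW}; see also \cite{CS}. The Green function off the diagonal is expressed through its diagonal as in Davies and Harrell \cite{DH}. The factorization in Lemma~\ref{factor} is modelled on those of Kent \cite{Ke} and Yamazato \cite{Ya} for hitting times. The main new step is to recover the heat kernel itself from these data without a doubling assumption. On the diagonal we sort paths by their range in the metric defined by the Green function. Off the diagonal we combine this with exponential tilting.

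The paper is arranged as follows. In \S\ref{S2} the problem is reduced to the signed radial process, and in \S\ref{S3} we study the Green function of that process. The global estimate is stated and proved in \S\ref{S4}, and \S\ref{S5} treats short times.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants $c,C$ may change between lines. They are absolute in \S\ref{S3}, and depend at most on $\eps$ in the proofs of \S\ref{S4}. The hitting time of a point or set $z$ is $\sigma_z$, and $*$ is convolution in time.

\section{Signed radial process of dBMVD}\label{S2}

Let $E=\fR_+\cup\fR^3$ be the union of copies of $[0,\infty)$ and $\bR^3$ whose origins are identified to a point $\bo$. Write $|x|$ for the distance from $x$ to $\bo$. Fix $\gamma\in\bR$, $\tp>0$ and a Borel function $\rho:[0,\infty)\to(0,\infty)$ satisfying the standing assumption of \cite{LL}:
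\begin{equation}\label{standing}
\rho,\ \frac1\rho\in L^1_{\rm loc}([0,\infty)),\qquad
\int_0^\infty\frac{dr}{\rho(r)}\int_0^r\rho(s)ds=\infty .
\end{equation}
Let $\fm$ be $\tp\rho(r)dr$ on $\fR_+$ and $\re^{-2\gamma|x|}(2\pi|x|)^{-2}dx$ on $\fR^3$. The dBMVD $M$ is the diffusion associated with $\frac12\int_E|\nabla f|^2d\fm$ on $L^2(E,\fm)$, where the quasi-continuous values of $f$ at $\bo$ from the two components must agree.

Put $u(x)=|x|$ on $\fR^3$ and $u(x)=-|x|$ on $\fR_+$. We use the following facts from \cite[\S\S2--5]{LL}, which need only \eqref{standing}. The process $M$ is conservative and invariant under rotations of $\fR^3$. The \emph{signed radial process} $Y=u(M)$ is a regular diffusion on $\bR$ with generator $\frac{d}{d\ell}\frac{d}{d\ts}$, where
\begin{equation}\label{weight}
\ell(dr)=w(r)dr,\quad d\ts=\frac{2\,dr}{w(r)},\quad
w(r)=\begin{cases}\tp\rho(-r),&r\le0,\\ \re^{-2\gamma r}/\pi,&r>0.\end{cases}
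\end{equation}
The part of $M$ on $\fR^3\setminus\{\bo\}$ has the $\fm$-density
\[
q(t,x,y)=\sqrt{2\pi/t^3}\;|x||y|\exp\Big(-\frac{\gamma^2t}2+\gamma(|x|+|y|)-\frac{|x-y|^2}{2t}\Big).
\]
We set $q=0$ if $x$ or $y$ is in $\fR_+$. Like every regular diffusion on the line, $Y$ has a symmetric, jointly continuous density $p^Y(t,a,b)$ with respect to $\ell$ \cite[\S4.11]{IM}.

\begin{proposition}\label{reduce}
Assume \eqref{standing}. For $x,y\in E$ put
\begin{equation}\label{ab}
(a,b)=\begin{cases}(0,|x|+|y|),&x,y\in\fR^3,\\ (u(x),u(y)),&\text{otherwise}.\end{cases}
\end{equation}
Then $p(t,x,y):=q(t,x,y)+p^Y(t,a,b)$ is a transition density of $M$ with respect to $\fm$, and it is jointly continuous on $(0,\infty)\times E\times E$.
\end{proposition}

\begin{proof}
If $x\in\fR_+$, the law of $M_t$ under $\bP_x$ is rotation invariant, as is $\fm$. Their images under $u$ are $p^Y(t,u(x),r)\ell(dr)$ and $\ell$. So the density is $p^Y(t,u(x),u(y))$.

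For $r>0$ let $h_r$ be the possibly defective density of $\sigma_0$ for $Y$ started at $r$. On $(0,\infty)$, $Y$ is a Brownian motion with constant drift, so $h_r*h_{r'}=h_{r+r'}$. For $x\in\fR^3\setminus\{\bo\}$, the strong Markov property at $\sigma_\bo$ gives the density
\[
q(t,x,y)+\big(h_{|x|}*p^Y(\cdot,0,u(y))\big)(t).
\]
If $u(y)\le0$, the convolution is $p^Y(t,|x|,u(y))$. If $u(y)>0$, it is $h_{|x|}*h_{|y|}*p^Y(\cdot,0,0)=p^Y(\cdot,0,|x|+|y|)$. Finally, the two cases of \eqref{ab} give the same value when $x$ or $y$ equals $\bo$, and $q$ vanishes there. Continuity follows. \qed
\end{proof}

\section{Green function of the signed radial process}\label{S3}

From here to the end of the proof of Theorem~\ref{main}, $Y$ may be any conservative regular diffusion on $\bR$ with generator $\frac{d}{d\ell}\frac{d}{d\ts}$ and atomless speed measure $\ell$. We write $Df=df/d\ts$.

\subsection{Volumes and crossing times}

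Let $R(a,b)=|\ts(b)-\ts(a)|$ be the resistance between $a$ and $b$. Define $V=V_++V_-$ and $U$ by
\begin{gather*}
V_+(t,z)=\inf_{b>z}\Big\{\ell((z,b))+\frac t{R(z,b)}\Big\},\qquad
V_-(t,z)=\inf_{a<z}\Big\{\ell((a,z))+\frac t{R(a,z)}\Big\},\\
U(t,z)=\ell\Big(\Big\{r:R(r,z)\le\frac t{2V(t,z)}\Big\}\Big).
\end{gather*}
Points $a,b$ that nearly attain the infima lie outside the last set, so $0<U\le V<\infty$. For $a<b$ let $I_0(a,b)=R(a,b)$ and
\begin{gather*}
I_n(a,b)=\int_{a<r_1<\dots<r_n<b}R(a,r_1)R(r_1,r_2)\cdots R(r_n,b)\,\ell(dr_1)\cdots\ell(dr_n),\\
\tau(a,b)=\frac{I_1}{I_0},\qquad \varsigma(a,b)=\Big(\tau^2-\frac{2I_2}{I_0}\Big)^{1/2}.
\end{gather*}
These are extended symmetrically, with $I_n(a,a)=\tau(a,a)=0$. The function $\tau$ is continuous.

\subsection{Resolvent estimates}

Let $p^J$ be the density of the part of $Y$ on an open interval $J$. Let $G_\lambda$ and $G^J_\lambda$ be the Laplace transforms in time of $p^Y$ and $p^J$. We recall three classical facts; see \cite[Chapter~4]{IM}, \cite[Chapter~II]{BS} and \cite{KK}.

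\begin{description}
\item[(G1)] $p^Y(\cdot,z,z)$ and $p^J(\cdot,z,z)$ are Laplace transforms of positive measures on $[0,\infty)$. In particular they are nonincreasing.
\item[(G2)] For $\lambda>0$ and $a\le b$, $G_\lambda(a,b)=\psi_\lambda(a)\phi_\lambda(b)$. Here $\psi_\lambda$ is an increasing and $\phi_\lambda$ a decreasing positive solution of $\frac d{d\ell}Df=\lambda f$, and $\phi_\lambda D\psi_\lambda-\psi_\lambda D\phi_\lambda=1$. As $\pm\infty$ are inaccessible, $\psi_\lambda(\infty)=\phi_\lambda(-\infty)=\infty$.
\item[(G3)] A bounded interval $J=(a,b)$ has Dirichlet eigenvalues $0<\lambda_1<\lambda_2<\cdots$, and $\int_JG^J_\lambda(r,r)\ell(dr)=\sum_k(\lambda_k+\lambda)^{-1}$ for $\lambda>-\lambda_1$. The solution with $f(a)=0$, $Df(a)=1$ takes at $b$ the value
\[
\Delta_\lambda(a,b)=\sum_{n\ge0}\lambda^nI_n(a,b)=R(a,b)\prod_{k\ge1}(1+\lambda/\lambda_k).
\]
\end{description}
Comparing coefficients in (G3) gives
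\begin{equation}\label{traces}
\tau=\sum_k\lambda_k^{-1},\qquad \varsigma^2=\sum_k\lambda_k^{-2}\ge\lambda_1^{-2},\qquad n!\,I_n\le R\,\tau^n .
\end{equation}
By the strong Markov property,
\begin{equation}\label{hit}
G^J_\lambda(v,z)=\bE_v\big[\re^{-\lambda\sigma_z};\sigma_z<\sigma_{\partial J}\big]\,G^J_\lambda(z,z).
\end{equation}
Consequently, for an open interval $J'\ni v$ with compact closure in $J$,
\begin{align}
G^J_\lambda(v,r)G^J_\lambda(r,z)&\le G^J_\lambda(v,z)G^J_\lambda(r,r),\label{threeG}\\
G^J_\lambda(v,v)-G^{J'}_\lambda(v,v)&\le\sum_{z\in\partial J'}\frac{G^J_\lambda(v,z)^2}{G^J_\lambda(z,z)}.\label{union}
\end{align}
These hold for $J=\bR$ and $\lambda>0$, and for bounded $J$ and $\lambda>-\lambda_1(J)$.

\begin{lemma}\label{diagG}
For $\lambda>0$ and $z\in\bR$,
\[
\frac14\le\frac{-D\phi_\lambda(z)}{\lambda\phi_\lambda(z)V_+(1/\lambda,z)}\le1,\qquad
\frac14\le\frac{D\psi_\lambda(z)}{\lambda\psi_\lambda(z)V_-(1/\lambda,z)}\le1 .
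\]
Hence $1\le\lambda G_\lambda(z,z)V(1/\lambda,z)\le4$.
\end{lemma}

\begin{proof}
Let $f=\phi_\lambda/\phi_\lambda(z)$ and $A=-Df(z)$. For $b>z$, the equation and the convexity of $f$ in the scale give
\[
A=-Df(b)+\lambda\int_z^bf\,d\ell,\qquad 0\le -Df(b)\le\frac{1-f(b)}{R(z,b)}\le A .
\]
So $A\le R(z,b)^{-1}+\lambda\ell((z,b))$, which is the upper bound. If $f(b)=1/2$ for some $b$, then $2A$ dominates both terms of this sum, and the lower bound follows. Otherwise $2A\ge\lambda\ell((z,\infty))$. Then $R(z,\infty)=\infty$, because $+\infty$ is inaccessible, and so $V_+\le\ell((z,\infty))\le 2A/\lambda$. The proof for $\psi_\lambda$ is the same. Finally, $1/G_\lambda(z,z)=D\psi_\lambda/\psi_\lambda-D\phi_\lambda/\phi_\lambda$. \qed
\end{proof}

Put $d_\lambda(a,b)=|\int_a^bd\ts(r)/G_\lambda(r,r)|$ and $\bar G_\lambda=(G_\lambda(a,a)G_\lambda(b,b))^{1/2}$. By (G2), $D\log(\psi_\lambda/\phi_\lambda)(r)=1/G_\lambda(r,r)$, and $\Delta_\lambda(a,b)=\psi_\lambda(b)\phi_\lambda(a)-\psi_\lambda(a)\phi_\lambda(b)$ for $a\le b$. Therefore
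\begin{equation}\label{DH}
G_\lambda(a,b)=\bar G_\lambda\,\re^{-d_\lambda/2},\qquad \Delta_\lambda(a,b)=2\bar G_\lambda\sinh(d_\lambda/2).
\end{equation}
It follows that
\begin{equation}\label{ed}
\tfrac12(1+\Delta_\lambda/\bar G_\lambda)\le\re^{d_\lambda/2}\le1+\Delta_\lambda/\bar G_\lambda .
\end{equation}
Let $W=(V(1,a)V(1,b))^{1/2}$. For $\lambda\ge1$, Lemma~\ref{diagG} and the monotonicity of $G_\lambda$ and $V$ give $1/(\lambda W)\le\bar G_\lambda\le4/W$. Hence
\begin{equation}\label{offG}
\frac{W+W^2\Delta_\lambda}{32}\le\frac1{G_\lambda(a,b)}\le\lambda^2\,(W+W^2\Delta_\lambda),\qquad\lambda\ge1 .
\end{equation}

\subsection{Factorization in time}

We need one fact on log-concave probability densities \cite[Lemma~5.5 and Theorem~5.14]{LV}. If $f$ is such a density on $\bR$, with mean $m$ and standard deviation $s$, then
\begin{equation}\label{LC}
f\le1/s\ \text{ on }\bR,\qquad f\ge c/s\ \text{ on }[m-s/9,m+s/9].
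\end{equation}

\begin{lemma}\label{factor}
Let $a\ne b$ and $\lambda>0$, and let $\lambda_k$ be the Dirichlet eigenvalues of the interval between $a$ and $b$. Then $f_\lambda(s):=\re^{-\lambda s}p^Y(s,a,b)/G_\lambda(a,b)$ is the density of a sum $Z+X_a+X_b$ of independent variables, where:
\begin{itemize}
\item[\rm(i)] $Z$ is a sum of independent exponential variables with rates $\lambda_k+\lambda$;
\item[\rm(ii)] $X_a$ has density $\re^{-\lambda s}p^Y(s,a,a)/G_\lambda(a,a)$;
\item[\rm(iii)] $X_b$ has density $\re^{-\lambda s}p^J(s,b,b)/[G_\lambda(b,b)(1-\re^{-d_\lambda(a,b)})]$, with $J$ the component of $\bR\setminus\{a\}$ containing $b$.
\end{itemize}
Moreover, $X_a$ and $X_b$ are stochastically smaller than an exponential variable of rate $\lambda$, the function $s\mapsto\re^{\lambda_1s}p^Y(s,a,b)$ is nondecreasing, and
\begin{equation}\label{peak}
f_\lambda\le(\operatorname{Var}Z)^{-1/2}\le\lambda+1/\varsigma(a,b).
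\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hit} and \eqref{DH}, $G^J_\lambda(b,b)=G_\lambda(b,b)(1-\re^{-d_\lambda})$. Using \eqref{DH} again,
\[
G_\lambda(a,b)=G_\lambda(a,a)\,G^J_\lambda(b,b)/\Delta_\lambda(a,b).
\]
This holds for every $\lambda>0$. With the product formula in (G3), it identifies the Laplace transform of $f_\lambda$. The densities agree at every point, since both are continuous.

By (G1), the densities of $X_a$ and $X_b$ are $\re^{-\lambda s}$ times nonincreasing functions, which gives the stochastic bound. Since $Z$ has an exponential summand of rate $\lambda_1+\lambda$, the function $\re^{(\lambda_1+\lambda)s}f_\lambda(s)$ is nondecreasing. The density of $Z$ is log-concave, because convolutions and weak limits preserve log-concavity. So \eqref{LC} gives the first inequality in \eqref{peak}. The second follows from $\operatorname{Var}Z=\sum_k(\lambda_k+\lambda)^{-2}\ge\varsigma^2(1+\lambda/\lambda_1)^{-2}$ and $\varsigma\lambda_1\ge1$. \qed
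\end{proof}

\subsection{The Green metric}

Write $d=d_1$ and $g(z)=G_1(z,z)$. By (G2), every ball of the metric $d$ is a bounded interval. Put
\[
\nu(dr)=g(r)\ell(dr),\qquad\delta(z)=\frac{U(1,z)}{V(1,z)},\qquad\delta(J)=\sup_{z\in J}\delta(z).
\]

\begin{lemma}\label{metric}
There is an absolute constant $C_0$ such that, for every bounded $J=(a,b)$ and every $z\in\bR$:
\begin{itemize}
\item[\rm(i)] $1+\lambda_1(J)\ge1/(C_0\delta(J))$;
\item[\rm(ii)] $\nu(J)\le4\tau(a,b)+C_0\delta(J)$;
\item[\rm(iii)] $p^Y(2,z,z)\ge g(z)\re^{-12/\delta(z)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Wronskian identity in (G2) shows that $g$ and $G_1(z,\cdot)$ are $1$-Lipschitz in the scale. Hence $\log g$ is $1$-Lipschitz for $d$, and $R(z,r)\le g(z)(\re^{d(z,r)}-1)$. If $d(z,r)\le1/9$, then $g(r)\le\frac98g(z)$ and $R(z,r)\le g(z)/8\le1/(2V(1,z))$, by Lemma~\ref{diagG}. So the $d$-ball of radius $1/9$ about $z$ has $\nu$-measure at most $\frac98g(z)U(1,z)\le5\delta(z)$. Consequently
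\begin{equation}\label{unit}
\nu(J')\le45\,\delta(J)\quad\text{for every interval $J'\subset J$ of $d$-length at most }1 .
\end{equation}

(i) By \eqref{DH} and \eqref{unit}, for $z\in J$,
\[
\int_JG^J_1(z,r)\sqrt{g(r)}\,\ell(dr)\le\sqrt{g(z)}\int_J\re^{-d(z,r)/2}\nu(dr)\le C\delta(J)\sqrt{g(z)} .
\]
The Schur test bounds the norm $1/(1+\lambda_1(J))$ of $G^J_1$ by $C\delta(J)$.

(ii) If $r\in J$ has $d$-distance at least $1$ from both ends, then \eqref{union} and \eqref{DH} give $G^J_1(r,r)\ge(1-2/\re)g(r)\ge g(r)/4$. By (G3), these points have $\nu$-measure at most $4\tau(a,b)$. The remaining points are covered by \eqref{unit}.

(iii) Write $p^Y(s,z,z)=\int\re^{-s\xi}\mu(d\xi)$, so that $g(z)=\int(1+\xi)^{-1}\mu(d\xi)$. Define $\theta$ by
\[
\theta g(z)=\int(1+\xi)^{-2}\mu(d\xi)=\int G_1(z,r)^2\ell(dr),
\]
where the second equality is the resolvent equation. If $R(z,r)\le1/(2V(1,z))$, then $R(z,r)\le g(z)/2$ and so $G_1(z,r)\ge g(z)/2$. Thus $\theta\ge g(z)U(1,z)/4\ge\delta(z)/4$. Under the probability measure $(1+\xi)^{-2}\mu(d\xi)/(\theta g(z))$, the mean of $1+\xi$ is $1/\theta$. Jensen's inequality gives $p^Y(2,z,z)\ge\theta g(z)\re^{-2/\theta}\ge g(z)\re^{-3/\theta}$. \qed
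\end{proof}

\section{Global heat kernel estimate for dBMVDs}\label{S4}

We now define the functions that appear in the estimate.

\begin{definition}\label{defH}
For $\alpha\ge0$, $\kappa,t>0$ and $a,b,v\in\bR$, let
\begin{align*}
\Gamma_\alpha(t,a,b)&=\Big(1+\frac{\sqrt{V(t,a)V(t,b)}}t\,\sup_{n\ge0}\ n!\Big(\frac\alpha t\Big)^nI_n(a,b)\Big)^{-1},\\
S_\kappa(t,v)&=\sup_{z:\ \tau(v,z)\le\kappa t}\Gamma_0(t,v,z)^2\exp\Big(-\kappa\frac{V(t,z)}{U(t,z)}\mathbf 1_{\{\tau(v,z)<\kappa t\}}\Big),
\end{align*}
where for $\alpha=0$ the supremum over $n$ is $R(a,b)$. For $\alpha>0$ let
\begin{align*}
\Theta_{\alpha,\kappa}(t,a,b)&=\begin{cases}1+t/\varsigma(a,b),&\tau(a,b)\ge\alpha t,\\[2pt]
\displaystyle\sup_{a\wedge b\le v\le a\vee b}S_\kappa(t,v),&\tau(a,b)<\alpha t,\end{cases}\\
H_{\alpha,\kappa}(t,a,b)&=\frac{\Gamma_\alpha(t,a,b)\,\Theta_{\alpha,\kappa}(t,a,b)}{\sqrt{V(t,a)V(t,b)}} .
\end{align*}
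\end{definition}

\begin{theorem}\label{main}
For every $\eps\in(0,1/2]$ there are constants $K,C>1$, depending only on $\eps$, with the following property. Let $\gamma\in\bR$ and $\tp>0$, and let $\rho$ satisfy \eqref{standing}. Then for all $t>0$ and $x,y\in E$, with $(a,b)$ as in \eqref{ab},
\begin{equation}\label{mainest}
C^{-1}H_{1+\eps,K}(t,a,b)\le p(t,x,y)-q(t,x,y)\le C\,H_{1-\eps,1/K}(t,a,b).
\end{equation}
The same two bounds hold for $p^Y(t,a,b)$, for all $a,b\in\bR$ and every diffusion $Y$ as in \S\ref{S3}.
\end{theorem}

\begin{remark}
For Brownian motion, $V=2\sqrt{2t}$, $S_\kappa\asymp1$, and $I_n=2^{n+1}L^{2n+1}/(2n+1)!$ with $L=|a-b|$. So $-\log\Gamma_\alpha\sim\alpha L^2/(2t)$ as $L^2/t\to\infty$. In general $\tau$ and $\varsigma$ act as the mean and standard deviation of the time needed to cross from $a$ to $b$. The factor $S_\kappa$ measures the cheapest way to spend time $t$ on a loop from $v$. The path goes to $z$ and back at cost $\Gamma_0^2$. Either that trip is long enough, or the path must also linger near $z$.
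\end{remark}

\begin{remark}
The theorem does not determine the constant in the exponent of $S_\kappa$. Also, when $\tau(a,b)$ is within $\eps t$ of $t$, the two bounds use different lines of the definition of $\Theta$. The kernel itself can change abruptly there. For Brownian motion with unit drift and large $L$, one has $\tau\sim L$, and the kernel at time $L$ exceeds that at times $(1\pm\eps)L$ by a factor exponential in $\eps^2L$.
\end{remark}

By Proposition~\ref{reduce} it suffices to treat $p^Y$. Replace $\ell$ by $\ell/t$ and keep $\ts$. The new kernel at time $1$ is $t\,p^Y(t,a,b)$, and the new $H_{\alpha,\kappa}(1,a,b)$ is $tH_{\alpha,\kappa}(t,a,b)$. So \emph{we take $t=1$} and drop it from the notation.

We have $\Gamma_0=(1+WR)^{-1}$, $R\le\Delta_1\le R\,\re^\tau$ and $1\le W\bar G_1\le4$. Hence \eqref{ed} gives
\begin{equation}\label{Gamma0}
\tfrac18\re^{-d(a,b)/2}\le\Gamma_0(a,b)\le\re^{\tau(a,b)}\re^{-d(a,b)/2}.
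\end{equation}
It follows that for all $v,z\in\bR$,
\begin{equation}\label{Slow}
64\,S_\kappa(v)\ge\begin{cases}\re^{-d(v,z)-\kappa/\delta(z)}&\text{in all cases},\\ \re^{-d(v,z)}&\text{if }\tau(v,z)\ge\kappa.\end{cases}
\end{equation}
Indeed, if $\tau(v,z)\ge\kappa$, use a point $z'$ between $v$ and $z$ with $\tau(v,z')=\kappa$. Otherwise use $z$ itself.

The proof of the theorem starts with the diagonal.

\begin{lemma}\label{ondiag}
There is an absolute constant $c_0>0$ such that for all $v\in\bR$:
\begin{itemize}
\item[\rm(i)] if $0<h\le1$ and $\kappa\le c_0h$, then $p^Y(h,v,v)\le Ch^{-1}g(v)S_\kappa(v)$;
\item[\rm(ii)] if $\kappa\ge12$, then $p^Y(1,v,v)\ge\re^{-2-2\kappa}g(v)S_\kappa(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Define $N$ by $\re^{-N}=64S_\kappa(v)$. By (G1) it suffices to show that
\begin{equation}\label{tail}
\int_{h/2}^\infty\re^{-s}p^Y(s,v,v)ds\le Cg(v)\re^{-N}.
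\end{equation}
The left side is at most $g(v)$, so we may assume $N\ge2$. Let $n=\lfloor N\rfloor-1$ and $J_j=\{r:d(v,r)<j\}$. By convention $p^{J_0}=0$ and $\partial J_0=\{v\}$.

Fix $1\le j\le n$ and write $J=J_j$. By \eqref{Slow}, every $z\in\overline J$ satisfies $\tau(v,z)<\kappa$ and $\delta(z)\le\kappa/(N-j)\le\kappa$. Apply Lemma~\ref{metric}(ii) on each side of $v$, and Lemma~\ref{metric}(i) to $J$. With $C_1=8+2C_0$, this gives
\[
\nu(J)\le C_1\kappa,\qquad \theta:=\frac{N-j}{2C_0\kappa}\le\frac{1+\lambda_1(J)}2 .
\]
For $1-\theta\le\lambda\le1$, the resolvent equation, \eqref{threeG} and (G3) yield
\[
-\partial_\lambda\log G^J_\lambda(v,z)\le\int_JG^J_\lambda(r,r)\ell(dr)=\sum_k\frac1{\lambda_k+\lambda}\le\sum_k\frac2{\lambda_k+1}\le2\nu(J).
\]
Hence $G^J_{1-\theta}(v,z)\le\re^{2C_1\kappa\theta}G^J_1(v,z)$. Also $G^J_{1-\theta}(z,z)\ge G^J_1(z,z)$. By \eqref{hit} and \eqref{DH},
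\[
\frac{G^J_1(v,z)^2}{G^J_1(z,z)}\le\frac{G_1(v,z)^2}{g(z)}=g(v)\re^{-d(v,z)} .
\]
Now \eqref{union}, with $\lambda=1-\theta$ and $J'=J_{j-1}$, gives
\begin{align*}
\int_{h/2}^\infty\re^{-s}\big(p^{J_j}-p^{J_{j-1}}\big)(s,v,v)ds
&\le\re^{-\theta h/2}\big(G^{J_j}_{1-\theta}-G^{J_{j-1}}_{1-\theta}\big)(v,v)\\
&\le2g(v)\,\re^{1-j}\,\re^{-\theta(h/2-4C_1\kappa)} .
\end{align*}
Take $c_0=1/(8C_0+8C_1)$. Then $\theta(h/2-4C_1\kappa)\ge2(N-j)$, and the last bound is at most $2g(v)\re^{1-N}\re^{-(N-j)}$. Its sum over $j\le n$ is at most $Cg(v)\re^{-N}$. The paths that leave $J_n$ contribute at most $g(v)-G^{J_n}_1(v,v)\le2g(v)\re^{-n}$, again by \eqref{union}. This proves \eqref{tail}.

(ii) Let $\tau(v,z)\le\kappa$, and let $\zeta$ have density $\re^{-s}p^Y(s,z,v)/G_1(z,v)$. Use (G1), and keep only the paths that hit $z$:
\begin{align*}
p^Y(1,v,v)&\ge\int_1^\infty\re^{-s}p^Y(s,v,v)ds\ge\bE_v[\re^{-\sigma_z}]\int_1^\infty\re^{-s}p^Y(s,z,v)ds\\
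&=g(v)\re^{-d(v,z)}\,\bP(\zeta\ge1)\ge\re^{-2\kappa}g(v)\Gamma_0(v,z)^2\,\bP(\zeta\ge1).
\end{align*}
The last step is \eqref{Gamma0}. By Lemma~\ref{factor}, $\zeta=Z+X_z+X_v$; if $z=v$, simply $\zeta=X_z$. Lemma~\ref{metric}(iii) gives
\[
\bP(\zeta\ge1)\ge\bP(X_z\ge1)\ge\re^{-2}p^Y(2,z,z)/g(z)\ge\re^{-2-\kappa/\delta(z)} .
\]
Suppose now that $\tau(v,z)=\kappa$. If $\lambda_1\le1$, then $\bP(Z\ge1)\ge\re^{-2}$. If $\lambda_1>1$, then
\[
\bP(Z<1)\le\re\,\bE\re^{-Z}\le\exp\Big(1-\sum_k\frac1{\lambda_k+2}\Big)\le\re^{1-\kappa/3}\le\re^{-3}.
\]
In both cases $\bP(\zeta\ge1)\ge\re^{-2}$. Taking the supremum over $z$ proves (ii). \qed
\end{proof}

Fix $K\ge12$ with $1/K\le\min\{c_0\eps/4,\ \eps^2/(64C_0)\}$. Since $g\asymp1/V$, Lemma~\ref{ondiag} proves the theorem for $a=b$. From now on $a<b$, and $\lambda_k$ are the Dirichlet eigenvalues of $(a,b)$.

\begin{proof}[of the upper bound in \eqref{mainest}]
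Put $\alpha=1-\eps$ and $\kappa=1/K$.

\emph{Case $\tau\ge\alpha$.} By \eqref{peak} and \eqref{offG}, for $\lambda\ge1$,
\[
p^Y(1,a,b)=\re^\lambda G_\lambda(a,b)f_\lambda(1)\le\Big(1+\frac1\varsigma\Big)\frac{32\lambda\re^\lambda}{W+W^2\Delta_\lambda}.
\]
For $\lambda=1$ the last fraction is at most $C/W$. For $\lambda=n+1$ we have $\Delta_\lambda\ge(n+1)^nI_n$. By Stirling's formula the fraction is then at most
\[
\frac{C(n+1)^{3/2}}{W^2\,n!\,I_n}\lesssim\frac1{W^2\,n!\,\alpha^nI_n}.
\]
The minimum of these bounds gives $p^Y(1,a,b)\lesssim(1+1/\varsigma)\Gamma_\alpha/W$.

\emph{Case $\tau<\alpha$.} Here $\Gamma_\alpha=\Gamma_0$ by \eqref{traces}, and $G_1(a,b)\le32\Gamma_0/W$ by \eqref{offG}. So it suffices to show that $f_1(1)\lesssim\Theta:=\sup_{v\in[a,b]}S_\kappa(v)$.

If $d(a,b)\le1$, then the Cauchy--Schwarz inequality, Lemma~\ref{ondiag}(i) and \eqref{DH} give
\[
p^Y(1,a,b)\le\big(p^Y(1,a,a)p^Y(1,b,b)\big)^{1/2}\lesssim\bar G_1\Theta\lesssim G_1(a,b)\Theta .
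\]
Let $d(a,b)>1$, and apply Lemma~\ref{factor} with $\lambda=1$. If $Z+X_a+X_b=1$, then $Z\ge1-\eps/2$, or $X_a\ge\eps/4$, or $X_b\ge\eps/4$. In terms of the three densities,
\[
f_1(1)\le\sup_{s\ge1-\eps/2}f_Z(s)+\sup_{s\ge\eps/4}f_{X_a}(s)+\sup_{s\ge\eps/4}f_{X_b}(s).
\]
The last two terms are $\lesssim\Theta$, by Lemma~\ref{ondiag}(i) with $h=\eps/4$ and because $p^J\le p^Y$.

For the first term put $\mu=1+\lambda_1$ and $\theta=\eps\mu/4$. Since $\theta/(\lambda_k+1)\le\eps/4$,
\[
\log\bE\re^{\theta Z}\le\frac\theta{1-\eps/4}\sum_k\frac1{\lambda_k+1}\le\theta\,\frac{1-\eps}{1-\eps/4}\le\theta\Big(1-\frac{3\eps}4\Big).
\]
The function $\re^{\theta s}f_Z(s)/\bE\re^{\theta Z}$ is the density of a sum of independent exponential variables, one of which has rate $\mu-\theta$. It is therefore at most $\mu$. So for $s\ge1-\eps/2$,
\[
f_Z(s)\le\mu\,\re^{-\eps^2\mu/16}\lesssim\re^{-\eps^2\mu/32}.
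\]
By Lemma~\ref{metric}(i), some $v\in(a,b)$ has $1/\delta(v)\le2C_0\mu$. Taking $z=v$ in the definition of $S_\kappa$, we get $\Theta\ge\re^{-\kappa/\delta(v)}\ge\re^{-\eps^2\mu/32}$. This completes the proof. \qed
\end{proof}

\begin{proof}[of the lower bound in \eqref{mainest}]
Put $\alpha=1+\eps$, $\eta=\eps^2/24$ and $\Lambda=6/\eta^2$. We have $\Delta_\lambda\le\re^{\lambda/\alpha}\sup_nn!\alpha^nI_n$. So \eqref{offG} gives
\begin{equation}\label{Glow}
G_\lambda(a,b)\ge\lambda^{-2}\re^{-\lambda/\alpha}\,\Gamma_\alpha/W,\qquad\lambda\ge1 .
\end{equation}
The function $m(\lambda)=\sum_k(\lambda_k+\lambda)^{-1}$ decreases continuously to $0$. Let $\lambda$ be the least number in $[\Lambda,\infty)$ with $m(\lambda)\le1-2\eta$, and apply Lemma~\ref{factor} with this $\lambda$. Then $\bE Z=m(\lambda)$, $\operatorname{Var}Z\le1/\lambda$ and $\bE(X_a+X_b)\le2/\lambda$. By the inequalities of Chebyshev and Markov,
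\[
\bP\big(m(\lambda)-\eta\le Z+X_a+X_b\le1\big)\ge1-\frac1{\lambda\eta^2}-\frac2{\lambda\eta}\ge\frac12 .
\]
If $\lambda=\Lambda$, it follows that
\begin{equation}\label{A}
\int_0^1p^Y(s,a,b)ds\ge\tfrac12G_\Lambda(a,b)\gtrsim\Gamma_\alpha/W .
\end{equation}
If $\lambda>\Lambda$, then $m(\lambda)=1-2\eta$. Since $1-1/\alpha\ge\eps/2$, \eqref{Glow} gives
\begin{equation}\label{B}
\int_{1-3\eta}^1p^Y(s,a,b)ds\ge\tfrac12\re^{\lambda(1-3\eta)}G_\lambda(a,b)\ge\frac{\re^{\lambda(\eps/2-3\eta)}}{2\lambda^2}\,\frac{\Gamma_\alpha}W .
\end{equation}
In either case $\int_0^1p^Y(s,a,b)ds\gtrsim\Gamma_\alpha/W$.

\emph{Case $\tau<\alpha$.} Let $v\in[a,b]$, and let $\pi$ be the convolution of the laws of $\sigma_v$ under $\bP_a$ and $\bP_b$. Every path from $a$ to $b$ meets $v$, so by symmetry $p^Y(\cdot,a,b)=\pi*p^Y(\cdot,v,v)$. With (G1), this gives
\[
p^Y(1,a,b)\ge\pi([0,1])\,p^Y(1,v,v),\qquad \int_0^1p^Y(s,a,b)ds\le\pi([0,1])\,\re\,g(v).
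\]
Hence $p^Y(1,a,b)\gtrsim S_K(v)\Gamma_\alpha/W$ by Lemma~\ref{ondiag}(ii). Take the supremum over $v$.

\emph{Case $\tau\ge\alpha$.} From $1\ge m(\lambda)\ge\tau\lambda_1/(\lambda_1+\lambda)$ we get $1/\varsigma\le\lambda_1\le\lambda/\eps$. By Lemma~\ref{factor}, $p^Y(1,a,b)\ge\re^{-\lambda_1(1-s)}p^Y(s,a,b)$ for $s\le1$. If $\lambda=\Lambda$, then $\lambda_1\lesssim1$, and \eqref{A} gives the claim. Otherwise \eqref{B} and $3\eta+3\eta/\eps\le\eps/4$ give
\[
p^Y(1,a,b)\ge\frac{\re^{\eps\lambda/4}}{2\lambda^2}\,\frac{\Gamma_\alpha}W\gtrsim\Big(1+\frac\lambda\eps\Big)\frac{\Gamma_\alpha}W\ge\Big(1+\frac1\varsigma\Big)\frac{\Gamma_\alpha}W .
\]
This completes the proof of Theorem~\ref{main}. \qed
\end{proof}

We illustrate how the factor $S_\kappa$ is evaluated. No regularity of $\rho$ is needed, and constants may now depend on the data.

\begin{example}
Let $\gamma<0$ and let $t$ be large. Then $R(0,\infty)<\infty$, so $V(t,0)\asymp t$, and $p(t,\bo,\bo)$ is bounded above and below by $S_\kappa(t,0)/t$ for the two values of $\kappa$. We use that $V(t,z)\ge t/R(z,\infty)+t/R(-\infty,z)$.

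For $z$ in a fixed bounded set, $V/U\gtrsim t$. For $z\ge1$ we have $V/U\gtrsim t$, $\tau(0,z)\lesssim z$ and $\Gamma_0(t,0,z)^2\lesssim\re^{-2|\gamma|z}$. All these points contribute $O(\re^{-ct})$ to $S_\kappa$. It remains to consider $z=-r$ with $r$ large and $\tau(0,z)\le\kappa t$.

(a) Let $\rho(r)\asymp(1+r)^\theta$ with $\theta\ne1$. Then $\tau(0,z)\asymp r^2$, $V(t,z)\asymp tr^{\theta-1}$ and $U(t,z)\lesssim r^{\theta+1}$. Also $R(0,z)\asymp r^{(1-\theta)\vee0}$, so $\Gamma_0^2\asymp r^{-|\theta-1|}$. The supremum is of the order of its value at $\tau(0,z)=\kappa t$, and
\[
p(t,\bo,\bo)\asymp t^{-1-|\theta-1|/2}.
\]

(b) Let $\rho(r)\asymp\exp(r^\theta)$ with $0<\theta<1$. Then $\tau(0,z)\asymp r^{2-\theta}$, $V/U\gtrsim tr^{2\theta-2}$ and $-\log\Gamma_0\asymp r^\theta$. Hence $-\log p(t,\bo,\bo)\asymp t^{\theta/(2-\theta)}$.
\end{example}

\section{Short-time heat kernel estimate for dBMVDs}\label{S5}

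Fix $T>0$. For $x,y\in E$ let $(a,b)$ be as in \eqref{ab}, and put $L=|a-b|$. Thus $L=|x-y|$ if $x,y\in\fR_+$, and $L=|x|+|y|$ otherwise. With $w$ as in \eqref{weight}, the three estimates in the main theorem of \cite{LL} are the cases $x,y\in\fR_+$; $x\in\fR_+$, $y\in\fR^3$; and $x,y\in\fR^3$ of
\begin{equation}\label{old}
\frac{c\,\re^{-CL^2/t}}{\sqrt t\,w(u(y))}\le p(t,x,y)-q(t,x,y)\le\frac{C\,\re^{-cL^2/t}}{\sqrt t\,w(u(y))},\qquad0<t\le T .
\end{equation}
They are proved there under the second of the following conditions.
\begin{description}
\item[(B)] $\sup\{\rho(r)/\rho(r'):r,r'\ge0,\ |r-r'|\le1\}<\infty$.
\item[(K)] $\rho$ is positive and locally absolutely continuous, and $\sup_{r\ge0}\int_r^{r+1}|\rho'/\rho|^2<\infty$.
\end{description}
By the Cauchy--Schwarz inequality, (K) implies (B). The converse fails even for smooth weights, such as $2+\sin(r^2)$. In this section constants may depend on $\rho,\gamma,\tp,T$.

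\begin{theorem}\label{short}
Assume \eqref{standing}.
\begin{itemize}
\item[\rm(1)] If {\rm(B)} holds, then \eqref{old} holds for all $x,y\in E$. Conversely, if \eqref{old} holds for one $t$ and all $x,y\in\fR_+$, then {\rm(B)} holds.
\item[\rm(2)] If {\rm(K)} holds, then for all $0<t\le T$ and $x,y\in E$,
\begin{equation}\label{exact}
p(t,x,y)-q(t,x,y)\asymp\frac1{\sqrt{t\,w(a)w(b)}}\exp\Big(-\frac{L^2}{2t}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Up to constant factors, $(w(a)w(b))^{-1/2}$ equals $(\rho(|x|)\rho(|y|))^{-1/2}$, $\rho(|x|)^{-1/2}\re^{\gamma|y|}$ and $\re^{\gamma(|x|+|y|)}$ in the three cases above. The sufficiency of (B) could also be obtained from the local theory in \cite{St}. We derive it from Theorem~\ref{main}, to show that the estimate of \cite{LL} is a special case of \eqref{mainest}.
\end{remark}

\begin{proof}[of {\rm(1)}]
For the converse, compare the lower bound for $p(t,x,y)$ with the upper bound for $p(t,y,x)$. This gives $\rho(|x|)\lesssim\rho(|y|)$ whenever $|x-y|\le1$.

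Assume (B). Then there is $A\ge1$ such that
\begin{equation}\label{slow}
w(r)\le A\,\re^{A|r-r'|}w(r'),\qquad r,r'\in\bR .
\end{equation}
In the definition of $V_+$, distinguish $b-z\ge\sqrt t$ from $b-z<\sqrt t$, and do the same for $V_-$. This shows that
\begin{equation}\label{Vflat}
V_\pm(t,z)\asymp w(z)\sqrt t,\qquad t\le2T .
\end{equation}
So the set defining $U(t,z)$ contains $[z-c\sqrt t,z+c\sqrt t]$. Hence $U\asymp V$, and $S_\kappa\asymp1$ for each fixed $\kappa$.

Take $\eps=1/2$ in Theorem~\ref{main}, and let $a\le b$. If $L\le\sqrt t$, then $\tau\le R(a,b)\ell((a,b))\lesssim L^2$. So $\tau\ge t/2$ forces $L\gtrsim\sqrt t$. A test function on a subinterval of length $c\sqrt t$ then gives $1/\varsigma\le\lambda_1\lesssim1/t$. Thus $\Theta_{\alpha,\kappa}\asymp1$ in both lines of its definition.

By \eqref{slow}, for $r<r'$ the ratio of $R(r,r')w(r')$ to $2(r'-r)$ lies between $(A\re^{A(r'-r)})^{\pm1}$. Multiplying over the $n+1$ gaps in $I_n$, we find
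\[
A^{-n-1}\re^{-AL}\le w(b)\,I_n(a,b)\,\frac{(2n+1)!}{2^{n+1}L^{2n+1}}\le A^{n+1}\re^{AL}\qquad(L>0).
\]
We have $1\le(2n+1)!/(n!)^2\le6^n$, and $\re^{s/2}/2\le\sup_ns^n/n!\le\re^s$ for $s\ge0$. Factors $\re^{CL}$ can be absorbed, because $CL\le\eta L^2/t+C^2T/(4\eta)$ for every $\eta>0$. Therefore $c\,\re^{-CL^2/t}\le\Gamma_\alpha\le C\re^{-cL^2/t}$ for $\alpha\in\{1/2,3/2\}$, and Theorem~\ref{main} yields
\begin{equation}\label{rough}
\frac{c\,\re^{-CL^2/t}}{\sqrt{t\,w(a)w(b)}}\le p^Y(t,a,b)\le\frac{C\,\re^{-cL^2/t}}{\sqrt{t\,w(a)w(b)}},\qquad t\le T .
\end{equation}
Since $u(y)\in[a,b]$, \eqref{slow} allows us to replace $\sqrt{w(a)w(b)}$ by $w(u(y))$, after changing the constants. This is \eqref{old}. \qed
\end{proof}

\begin{proof}[of {\rm(2)}]
Let $a<b$. By \eqref{rough} we may assume that $L\ge N\sqrt t$, where the constant $N\ge1$ is chosen below. Write $\lambda=k^2/2$ with $k\ge T^{-1/2}$. We first show that
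\begin{equation}\label{WKB}
G_\lambda(a,b)=\frac{\exp\big(-kL+O(1+L/k)\big)}{k\sqrt{w(a)w(b)}} .
\end{equation}
Let $\beta=w'/(2w)$ on $\bR\setminus\{0\}$. By (K), $\int_a^b\beta^2\lesssim1+L$. Define $\xi$ by $\psi_\lambda'=k\re^\xi\psi_\lambda$, where the prime is the ordinary derivative. Since $D\psi_\lambda=w\psi_\lambda'/2$, Lemma~\ref{diagG} and \eqref{Vflat} show that $|\xi|\le C$. On each side of $0$ we have $\psi_\lambda''+2\beta\psi_\lambda'=k^2\psi_\lambda$, and so
\[
\xi'=-2k\sinh\xi-2\beta,\qquad(\xi^2/2)'\le-2k\xi^2-2\beta\xi\le-k\xi^2+\beta^2/k .
\]
Integrating on each side of $0$ gives $k\int_a^b\xi^2\lesssim1+L/k$. Moreover $k\re^\xi=k+k(\cosh\xi-1)-\beta-\xi'/2$. Hence
\[
\log\frac{\psi_\lambda(b)}{\psi_\lambda(a)}=kL-\frac12\log\frac{w(b)}{w(a)}+O(1+L/k),
\]
where the jump of $w$ at $0$ contributes $O(1)$. Now $G_\lambda(a,b)=G_\lambda(b,b)\psi_\lambda(a)/\psi_\lambda(b)$, and $G_\lambda(b,b)\asymp1/(kw(b))$ by Lemma~\ref{diagG}. This proves \eqref{WKB}.

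Suppose also that $kL\ge1$. Then $(a,b)$ contains $\lfloor kL\rfloor$ disjoint intervals of length $1/k$. Each supports a function with Rayleigh quotient at most $Ck^2$. So at least $kL/2$ Dirichlet eigenvalues are at most $Ck^2$. For the variable $Z$ of Lemma~\ref{factor} we obtain, with some $c_1\in(0,1]$,
\begin{equation}\label{moments}
\bE Z\ge c_1L/k,\qquad cL/k^3\le\operatorname{Var}Z\le\bE Z/\lambda .
\end{equation}
Choose $N=1/c_1$. Then every $k\ge c_1L/t$ satisfies both $k\ge T^{-1/2}$ and $kL\ge1$, and also $L/k\le T/c_1$. For such $k$, \eqref{WKB} gives
\begin{equation}\label{saddle}
p^Y(t,a,b)=\re^{\lambda t}G_\lambda(a,b)f_\lambda(t)\asymp\frac{\re^{k^2t/2-kL}}{k\sqrt{w(a)w(b)}}\,f_\lambda(t).
\end{equation}

For the upper bound take $k=L/t$. By \eqref{peak} and \eqref{moments}, $f_\lambda(t)\lesssim(k^3/L)^{1/2}=k/\sqrt t$. So \eqref{saddle} gives the upper half of \eqref{exact}.

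For the lower bound, \eqref{moments} and continuity provide $k\ge c_1L/t$ with $\bE Z=t$. Let $s=(\operatorname{Var}Z)^{1/2}$. By \eqref{moments}, $s\lesssim\sqrt t/k$ and $\lambda s\gtrsim\sqrt{kL}\ge1$. The stochastic bound in Lemma~\ref{factor} gives
\[
\bP(X_a+X_b\le s/9)\ge(1-\re^{-\lambda s/18})^2\gtrsim1 .
\]
By \eqref{LC}, $f_Z\gtrsim1/s$ on $[t-s/9,t]$. Hence $f_\lambda(t)\gtrsim1/s\gtrsim k/\sqrt t$. Since $k^2t/2-kL\ge-L^2/(2t)$, \eqref{saddle} gives the lower half of \eqref{exact}. \qed
\end{proof}

\end{document}
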